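\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\bN{\mathbf{N}}
\def\fM{\mathfrak{M}}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\tA{\widetilde{\mathcal{A}}}
\def\tB{\widetilde{\mathcal{B}}}

\begin{document}

\title{The asymptotic Borel map in ultraholomorphic classes\\ with prescribed constants on subsectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider asymptotic expansions whose remainder bounds are prescribed for every order and on every member of a family of subsectors with a common bisector. No convexity, growth or regularity is assumed for these bounds. By means of a single recursion we characterize the injectivity of the Borel map and determine the largest Carleman class of formal series contained in its range. We do the same for prescribed bounds on the derivatives in unbounded sectors. For bounds $C_TA_T^pM_p$, injectivity amounts to the divergence of an explicit series. At the critical opening $\pi\ga(\M)$, and for every weight sequence $\M$, surjectivity forces $A_T$ to grow at least like $\delta^{-\ga(\M)}$, where $\delta$ is the angular distance from $T$ to the edges, and this rate is sharp. The main theorems of Jim\'enez-Garrido, Sanz and Schindl on the uniform and nonuniform classes follow as the extreme cases.
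\end{abstract}

\section{Introduction}

A function $f$, holomorphic in a sectorial region, has the asymptotic expansion $\sum a_nz^n$ in the sense of H.~Poincar\'e when
\begin{equation}\label{eq.intro}
\Big|f(z)-\sum_{n<p}a_nz^n\Big|\le C_{p,T}|z|^p,\qquad z\in T,
\end{equation}
for every order $p$ and every proper bounded subsector $T$. If nothing is asked of the constants, the Borel map $\tB:f\mapsto\sum a_nz^n$ is onto, by Ritt's theorem, and it is not injective. The theory of Carleman ultraholomorphic classes restricts the dependence on $p$ by taking $C_{p,T}=C_TA_T^pM_p$ for a weight sequence $\M=(M_p)$. For the dependence on $T$ it considers two extremes. In the uniform class $\tA^u_\M(S_\ga)$, on the sector of opening $\pi\ga$, the constants $C_T$ and $A_T$ are bounded. In the nonuniform class $\tA_\M(S_\ga)$ they are arbitrary. A third class, $\mathcal A_\M(S_\ga)$, is defined by uniform bounds on the derivatives.

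Injectivity in the two uniform classes was settled by S.~Mandelbrojt \cite{Man} and B.~Rodr\'iguez-Salinas \cite{Sal}. Building on work of V.~Thilliez \cite{Thi} and J.~Sanz \cite{San}, J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl \cite{JSS} proved three results in terms of two growth indices $\ga(\M)\le\omega(\M)$. The Borel map is injective on $\tA_\M(S_\ga)$ exactly when $\ga>\omega(\M)$. It is never bijective. For strongly regular $\M$, it is surjective if $\ga<\ga(\M)$ and not if $\ga>\ga(\M)$. The last statement was extended to derivation closed sequences in \cite{JSS2}, using a theorem of A.~Debrouwere \cite{Deb}; see \cite{JMSS,Mig} for constructive proofs and further developments.

At the critical openings the two extremes can give opposite answers. For $M_p=p!^\ga$ the Borel map is injective on $\tA^u_\M(S_\ga)$ and surjective on $\tA_\M(S_\ga)$. The results we know between the extremes concern Gevrey sequences. A.~Fruchard and C.~Zhang \cite{FZ} studied types that depend on the direction. V.~P.~Gurarii and D.~W.~H.~Gillam \cite{GG} proved Watson's uniqueness theorem in the critical sector under a $\log\log$ condition of Carleman--Levinson type on $C_T$. This leaves the following questions.
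\begin{enumerate}[(i)]
\item For which $\M$, $C_T$ and $A_T$ do nontrivial flat functions exist?
\item How fast must the constants grow if the Borel map is to be surjective at the opening $\pi\ga(\M)$?
\item Can injectivity and surjectivity be decided for general constants $C_{p,T}$ in \eqref{eq.intro}?
\end{enumerate}

We answer (iii), and deduce answers to (i) and (ii). Section~\ref{s.prel} associates with the constants a recursion, and with the recursion a sequence $(L_p)$. In Section~\ref{s.inj} we show that the Borel map is injective exactly when $L_p=0$ for $p\ge1$ (Theorem~\ref{t.inj}). For $C_{p,T}=C_TA_T^pM_p$ this becomes a series test (Theorem~\ref{t.series}). For example, let $M_p=p!^\ga$, let $A_T$ be constant, and let $C_T=\exp\exp(b/\delta)$ on the subsector of opening $\pi(\ga-\delta)$. Then uniqueness holds if and only if $b\le\ga$, although the $\log\log$ condition fails for every $b>0$.

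In Section~\ref{s.surj} we prove that the range contains the Carleman class of formal series defined by $(N_p)$ if and only if $N_p\le K^pL_p$ for some $K$, and that linear continuous extension operators then exist (Theorem~\ref{t.surj}). Theorem~\ref{t.der} transfers both results to bounds on the derivatives. Finally, Theorem~\ref{t.crit} shows that, for every weight sequence, surjectivity at $\ga=\ga(\M)$ requires $A_T\ge c\,\delta^{-\ga}$, however large $C_T$ may be. For strongly regular sequences this rate is attained as soon as some choice of the constants gives surjectivity. Our subsectors always share their bisector, and bounds on derivatives are treated in unbounded sectors only.

Several tools are classical. The recursion is a discrete relative of Ahlfors' distortion estimate. For necessity we test $\log|f|$ on analytic discs, in the spirit of E.~Poletsky \cite{Pol}. For sufficiency we use Mellin integrals and Poisson integrals in a half-plane, as in the work of Mandelbrojt and of P.~Malliavin \cite{Mal} on Watson's problem; the case of constant $A_T$ in Theorem~\ref{t.series} is close to Malliavin's results. Extensions are sums of cut-off monomials, as in Ritt's proof and in \cite{Pet}. The sequence $(L_p)$ plays the role of the optimal sequence in the mixed ultradifferentiable Borel problem of J.~Schmets and M.~Valdivia \cite{SV}.

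\section{Preliminaries}\label{s.prel}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $x^\pm=\max\{\pm x,0\}$. On the Riemann surface of the logarithm, for $\beta>0$ and $0<r\le\infty$, let
$$S(\beta,r)=\{z:|\arg z|<\pi\beta/2,\ |z|<r\},\qquad S_\beta=S(\beta,\infty).$$
The letter $K$ denotes positive constants whose value may change from line to line.

\subsection{Sequences and associated functions}

A \emph{weight sequence} is a positive sequence $\M=(M_p)_{p\in\N_0}$ with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Its associated function is
$$\omega_\M(t)=\sup_{p\in\N_0}\log(t^p/M_p)=\sum_{i\ge0}\log^+(t/m_i).$$
A sequence $(c_p)$ is \emph{almost increasing} if $c_p\le Kc_q$ for all $p\le q$. The two indices are
$$\omega(\M)=\liminf_{p\to\infty}\frac{\log m_p}{\log p},\qquad
\ga(\M)=\sup\{\beta\ge0:(m_p/(p+1)^\beta)\text{ is almost increasing}\}.$$
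The sequence has \emph{moderate growth} if $M_{p+q}\le K^{p+q}M_pM_q$. In that case $m_{kp}=O(M_p^{1/p})$ for each fixed $k\in\N$. It is \emph{strongly regular} if, in addition, $\ga(\M)>0$. We refer to \cite{JSS} for these notions.

For a positive sequence $\bN=(N_p)$ and $H\ge1$, $\C[[z]]_{\bN,H}$ is the Banach space of series $\sum a_pz^p$ with finite norm $\sup_p|a_p|/(H^pN_p)$. The union of these spaces is $\C[[z]]_\bN$.

\subsection{Classes with prescribed constants and the asymptotic Borel map}

\begin{defi}
A \emph{system} is a family $\fM=(T_j,\M^j)_{j\in J}$ of sectors $T_j=S(\beta_j,r_j)$ and sequences $\M^j=(M^j_q)_{q\in\N_0}$ of positive numbers, such that $\ga:=\sup_j\beta_j<\infty$ and, for a distinguished index $0\in J$, $M^0_q\le M^j_q$ for all $j$ and $q$.
\end{defi}

The last condition is satisfied by the best constants in \eqref{eq.intro} whenever all the sectors contain a fixed one.

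Let $G$ be a connected open set with $\bigcup_jT_j\subseteq G\subseteq S_\ga$. The class $\tA_\fM(G)$ consists of the holomorphic functions $f$ in $G$ for which there are a series $\tB f=\sum a_nz^n$ and a number $h\ge1$ such that
$$\|f\|_h:=\sup\Big\{\frac{|R_qf(z)|}{M^j_q(h|z|)^q}:\ j\in J,\ q\in\N_0,\ z\in h^{-1}T_j\Big\}<\infty,\qquad R_qf:=f-\sum_{n<q}a_nz^n.$$
Thus a constant multiple of $f(z/h)$ satisfies \eqref{eq.intro} with $C_{q,T_j}=M^j_q$.

\begin{exam}\label{e.CA}
Let $\M$ be a weight sequence, $\ga>0$ and $0<r\le\infty$. Let $C,A:(0,\ga/2]\to[1,\infty)$ be nonincreasing, normalized by $C(\ga/2)=A(\ga/2)=1$. The system
$$T_\delta=S(\ga-\delta,r),\qquad M^\delta_q=C(\delta)A(\delta)^qM_q,\qquad 0<\delta\le\ga/2,$$
with distinguished index $\ga/2$, defines a class on $S(\ga,r)$ which we denote by $\tA^{C,A}_{\M,\ga}$. Our results on it do not depend on $r$. For $C=A=1$ and $r=\infty$ it is $\tA^u_\M(S_\ga)$. For $r<\infty$, every function in $\tA_\M(S_\ga)$ restricts to an element of one of these classes.
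\end{exam}

We use the variable $\zeta=-\log z$, in which $T_j$ becomes $\Sigma_j=\{\Re\zeta>-\log r_j,\ |\Im\zeta|<\pi\beta_j/2\}$. Define nondecreasing functions $w_j:\R\to[-\infty,\infty]$ by
$$w_j(\sigma)=\sup_{q\in\N_0}(q\sigma-\log M^j_q)\ \text{ if }e^{-\sigma}<r_j,\qquad w_j(\sigma)=-\infty\ \text{ otherwise}.$$
A function is \emph{flat} if $\tB f=0$. For flat $f$, the inequality $\|f\|_1\le1$ means that $\log|f(e^{-\zeta})|\le-w_j(\Re\zeta)$ on every $\Sigma_j$.

\subsection{The recursion associated with a system}

For $\ell\in\R$ and $v>0$ put $v_n=ve^n$ and
$$D_n(\sigma)=\sup_{j\in J}\Big(\beta_j+\frac{w_j(\sigma)-\ell}{v_n}\Big)^+,\qquad n\in\N_0.$$

\begin{defi}
The \emph{orbit} of the triple $(s,\ell,v)$ is given by $s_0=s$ and $s_{n+1}=s_n+D_n(s_n)$. The triple is \emph{tame} if $e^{-s}<r_0$ and every step $d_n=D_n(s_n)$ is at most $\ga+1$. With $\sup\emptyset=0$, we set $L_0=1$ and
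$$L_p=\sup\{e^{ps-\ell}:(s,\ell,p)\text{ is tame}\},\qquad p\in\N.$$
\end{defi}

A tame triple satisfies
\begin{equation}\label{eq.first}
w_j(s)-\ell\le(\ga+1-\beta_j)v,\qquad j\in J,
\end{equation}
so $L_p\le e^{(\ga+1)p}M^0_p<\infty$. If $s$ is decreased or $\ell$ is increased, no point and no step of the orbit increases. We also note that, for a nondecreasing sequence $(\sigma_n)$, the numbers
\begin{equation}\label{eq.bn}
b_n=\sup_j\Big(\beta_j-\frac{(w_j(\sigma_n)-\ell)^-}{v_n}\Big)^+\quad\text{satisfy}\quad 0\le b_n\le b_{n+1}\le\ga,\quad b_n\le D_n(\sigma_n).
\end{equation}
The next lemma shows that summable errors, and the particular bound $\ga+1$, do not matter.

\begin{lemma}\label{l.orbit}
\begin{enumerate}[(i)]
\item If $k\in\N_0$ and $(s,\ell,ve^k)$ is tame, so is $(s,\ell+(\ga+1)ve^k,v)$.
\item For $E>0$ there are $K>0$ and $k\in\N$, depending only on $\ga$ and $E$, with the following property. If $(\sigma_n)$ is nondecreasing, $e^{K-\sigma_0}<r_0$ and
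\begin{equation}\label{eq.approx}
\sup_nD_n(\sigma_n)\le E,\qquad\sum_{n\ge0}\big(D_n(\sigma_n)-(\sigma_{n+1}-\sigma_n)\big)^+\le E,
\end{equation}
then $(\sigma_0-K,\ell,ve^k)$ and $(\sigma_0-K,\ell+Kv,v)$ are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq.first} the first $k$ steps of the new orbit vanish. The remaining ones are those of $(s,\ell+(\ga+1)ve^k,ve^k)$, which is tame by monotonicity.

(ii) Take $k$ with $e^k\ge E$. In the supremum defining $D_{n+k}(\sigma_n)$, a term with $w_j(\sigma_n)\ge\ell$ is at most $\min\{D_n(\sigma_n),\ga+1\}$, and any other term is at most $b_{n+k}$. Hence $D_{n+k}(\sigma_n)\le\ga+1$ and
$$D_{n+k}(\sigma_n)\le D_n(\sigma_n)+b_{n+k}-b_n\le\sigma_{n+1}-\sigma_n+e_n,$$
where $e_n\ge0$ and $\sum e_n\le E+k\ga$. By induction, the orbit of $(\sigma_0-E-k\ga,\ell,ve^k)$ satisfies $s_n\le\sigma_n-\sum_{i\ge n}e_i$. So its steps are at most $\ga+1$. We conclude by (i) and monotonicity.
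\end{proof}

\section{Injectivity: a criterion for arbitrary systems}\label{s.inj}

We begin with an estimate on a union of half-strips.

\begin{lemma}\label{l.disc}
Let $\alpha_0,\dots,\alpha_N\in[0,\ga]$, $\sigma_{n+1}=\sigma_n+\alpha_n$ and $\Pi_n=\{\Re\zeta\ge\sigma_n,\ |\Im\zeta|\le\pi\alpha_n/2\}$. Suppose $F$ is holomorphic near $\Pi=\bigcup_{n\le N}\Pi_n$ and $\log|F|\le-u_n$ on $\Pi_n$, with $u_n\in\R$. Then
$$\log|F(\sigma_0+6\ga)|\le\sum_{n=0}^Ne^{-n}\big(2u_n^--\tfrac18u_n^+\big).$$
\end{lemma}

\begin{proof}
Let $b$ be the continuous function equal to $\alpha_0t$ on $[0,1]$, to $\alpha_n$ on $[e^n,e^{n+1/2}]$ for $n<N$, to $\alpha_N$ on $[e^N,\infty)$, and affine in $\log t$ on the remaining intervals. Then $|b'(t)|\le2\ga/t$. The function
$$\varphi(\lambda)=\frac12\int_0^{e^N}\log(1+\lambda^2/t^2)\,b'(t)\,dt$$
is holomorphic in $\mathbb H=\{\Re\lambda>0\}$ and continuous up to the imaginary axis, where $\Im\varphi(\pm iy)=\pm\frac\pi2b(y)$. Also, $\varphi(\lambda)-\alpha_N\log\lambda$ has a finite limit at infinity.

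With $\tau=\min\{t/|\lambda|,|\lambda|/t\}$, the quantity $\frac12\log|1+\lambda^2/t^2|$ differs from $\log^+(|\lambda|/t)$ by at most $-\frac12\log(1-\tau^2)$. Since $-\int_0^1\log(1-\tau^2)\,d\tau/\tau=\pi^2/12<1$, we get
$$\Big|\Re\varphi(\lambda)-\int_0^{|\lambda|}b(t)\frac{dt}t\Big|\le2\ga.\qquad\text{Moreover,}\quad\int_1^{e^n}b(t)\frac{dt}t=\sigma_n-\sigma_0+\frac{\alpha_n-\alpha_0}4.$$
So $\psi=\varphi-\varphi(1)+\sigma_0+6\ga$ satisfies $\Re\psi\ge\sigma_0$ everywhere, and $\Re\psi\ge\sigma_{n+1}$ for $|\lambda|\ge e^n$, $n\le N$. Hence $\R$ splits into Borel sets $Y_0,\dots,Y_N$ such that $\psi(iY_n)\subseteq\Pi_n$, $Y_n\supseteq\{e^n\le|y|\le e^{n+1/2}\}$ and, for $n\ge1$, $Y_n\subseteq\{|y|\ge e^{n-1/2}\}$. The mass of $Y_n$ for the measure $dy/(\pi(1+y^2))$ lies between $e^{-n}/8$ and $2e^{-n}$.

The boundary of $\psi(\mathbb H)$ lies in the closure of $\psi(i\R)$, hence in $\Pi$. The set $\C\setminus\Pi$ is connected and is not contained in $\psi(\mathbb H)$. Therefore $\psi(\mathbb H)\subseteq\Pi$, and $F\circ\psi$ is bounded and holomorphic in $\mathbb H$. The Poisson inequality for $\log|F\circ\psi|$ at $\lambda=1$ gives the result.
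\end{proof}

Given $(s,\ell,v)$, a \emph{chain} is a sequence $\sigma_0=s$, $\sigma_{n+1}=\sigma_n+\alpha_n$, together with numbers $u_n$, such that
$$\alpha_n+u_n/v_n\ge D_n(\sigma_n)-e^{-n},$$
and either $\alpha_n=u_n=0$, or $0\le\alpha_n<\beta_j$ and $u_n=w_j(\sigma_n)-\ell$ for some $j=j(n)$. Chains exist when every $D_n$ is finite on $[s,\infty)$. Put $\Lambda(u)=2u^--u^+$. This function is decreasing and $2$-Lipschitz, and $\Lambda(u)\ge-u$.

\begin{prop}\label{p.nec}
Let $e^{-s}<r_0$, $\ell\in\R$, $v>0$ and $B\ge0$. Let $F$ be holomorphic in $\bigcup_j\Sigma_j$ with $F(s+6\ga)=1$, and suppose that for $\Re\zeta\ge s$
$$\log|F(\zeta)|\le Bv\quad(\zeta\in\R),\qquad\log|F(\zeta)|\le Bv+\Lambda(w_j(\Re\zeta)-\ell)\quad(\zeta\in\Sigma_j,\ j\in J).$$
Then chains exist, and each of them satisfies \eqref{eq.approx} with $E=8B+65(\ga+2)$.
\end{prop}

\begin{proof}
If $D_n(\sigma)=\infty$ for some $\sigma\ge s$, then $F$ vanishes on $[\sigma,\infty)$, which is impossible. So chains exist. Take one. If $u_n<0$, then by \eqref{eq.bn}
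$$b_{n+1}\ge\alpha_n+\frac{u_n}{v_{n+1}}\ge b_n-e^{-n}+\frac{u_n^-}{2v_n}.$$
Thus $\sum u_n^-/v_n\le2(\ga+2)$. On $\Pi_n$ we have $\log|F|-Bv\le\Lambda(u_n)$. Lemma~\ref{l.disc}, applied to $e^{-Bv}F$, gives
$$-Bv\le\sum_{n\le N}e^{-n}(4u_n^--\tfrac18u_n^+)$$
for every $N$. Hence $\sum u_n^+/v_n\le8B+64(\ga+2)$. It remains to note that $D_n(\sigma_n)-\alpha_n\le u_n^+/v_n+e^{-n}$ and $\alpha_n\le\ga$.
\end{proof}

In the opposite direction, a tame triple produces both a flat function and a cut-off monomial.

\begin{prop}\label{p.suf}
There are $K,h\ge1$, depending only on $\ga$, with the following property. Let $p\in\N$, let $(s,\ell,p)$ be tame, and put $t_0=e^{-s}/h$ and $X=K^pe^{\ell-ps}$. Then
\begin{equation}\label{eq.t0}
t_0^p\le XM^j_q(ht_0)^q,\qquad j\in J,\ q\in\N_0,
\end{equation}
and there is a holomorphic function $f$ in $S_\ga$ such that, for all $j$ and $q$,
\begin{equation}\label{eq.cut}
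\big|f(z)-z^p\mathbf 1_{\{|z|\le t_0\}}\big|\le XM^j_q(h|z|)^q\min\Big\{\frac{|z|}{t_0},\frac{t_0}{|z|}\Big\},\qquad z\in h^{-1}T_j.
\end{equation}
If $e^{-s}<r_j$, this holds in all of $S_{\beta_j}$. Moreover, $\tB f=z^p$ and $\|f\|_h\le2X$. There is also a holomorphic $f^*\not\equiv0$ in $S_\ga$ satisfying \eqref{eq.cut} without the term $z^p\mathbf 1_{\{|z|\le t_0\}}$.
\end{prop}

\begin{proof}
All constants depend only on $\ga$. Write $\ga'=\ga+1$ and $\theta_j=\pi\beta_j/2$. Inequality \eqref{eq.t0} follows from \eqref{eq.first} for the index $0$ and from $M^0_q\le M^j_q$. The orbit $(s_n)$ tends to infinity, because $\liminf d_n\ge\beta_0$.

\emph{Step 1: a Poisson integral.} Put $y_n=\frac2\pi pe^n$. Let $\Psi$ be the even function which vanishes on $(-y_0,y_0)$, equals $\frac\pi2d_ny_n$ at $y_n$, and is affine on each $[y_n,y_{n+1}]$. Then $0\le\Psi(t)\le\frac\pi2\ga'|t|$, and
\begin{equation}\label{eq.Psi}
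\Psi(t)\ge\theta_j|t|+w_j(s_m)-\ell,\qquad|t|\ge y_m,
\end{equation}
since this holds at the nodes by the definition of $d_n$. The integral $\frac2\pi\int_{y_n}^{y_{n+1}}\Psi(t)t^{-2}dt$ is a convex combination of $d_n$ and $d_{n+1}$ with coefficients independent of $n$. So $\frac2\pi\int_{y_0}^{y_m}\Psi(t)t^{-2}dt=s_m-s+O(1)$.

For $\lambda=x+iy$ with $x>0$, define
$$P(\lambda)=\frac2\pi\int_{y_0}^\infty\Psi(t)\Big(\frac\lambda{\lambda^2+t^2}-\frac\lambda{t^2}\Big)dt,\quad\text{so that}\quad\Re P(\lambda)=\frac x\pi\int_\R\Psi(t)\Big(\frac1{|\lambda-it|^2}-\frac1{t^2}\Big)dt.$$
Note that $P\le0$ on $(0,\infty)$. We claim that, for $|\theta|\le\theta_j$ and $m\in\N_0$,
\begin{equation}\label{eq.P}
\Re P(\lambda)\ge\theta y+w_j(s_m)-\ell-x(s_m-s+K_0),\qquad y_{m+1}\le|\lambda|\le y_{m+2}.
\end{equation}
The range $|t|>y_{m+3}$ contributes $O(x)$, as the bracket is $O(|\lambda||t|^{-3})$ there. On $|t|\le y_{m+3}$, the term $-t^{-2}$ contributes $-x(s_m-s+O(1))$. What is left is at least $\int_Y\Psi\,d\mu$, where $Y=\{y_m\le|t|\le y_{m+3}\}$ and $d\mu=x\,dt/(\pi|\lambda-it|^2)$ is a probability measure on $\R$.

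Let $u=w_j(s_m)-\ell$. If $\theta y+u\le0$, the claim follows from $\Psi\ge0$. Otherwise $0<\theta y+u\le K|\lambda|$, by \eqref{eq.Psi}. Outside $Y$ and at its four endpoints, $|\lambda-it|$ is comparable to $|\lambda|+|t|$. Hence $1-\mu(Y)=O(x/|\lambda|)$. Also $\int_Y(t-y)\,d\mu=O(x)$, since a primitive is $\frac x\pi\log|\lambda-it|$. By \eqref{eq.Psi},
$$\int_Y\Psi\,d\mu\ge\int_Y(\theta t+u)\,d\mu=\theta y+u+O(x),$$
which proves \eqref{eq.P}. The same splitting, at $y_3$, gives $\Re P(\lambda)\ge-Kx$ for $|\lambda|\le y_1$.

\emph{Step 2: a Mellin integral.} Let $\Phi(\lambda)=e^{-P(\lambda)}(1+\lambda/p)^{-3\ga'}$, so that $\Phi(p+2)\ge4^{-3\ga'}$. For $\zeta=\sigma+i\theta$ put $\tau=\sigma-s$ and
$$I(\lambda)=\frac{\Phi(\lambda)}{\Phi(p+2)}e^{-(\lambda-2)(\zeta-s)},\qquad g(\zeta)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{I(\lambda)\,d\lambda}{p+2-\lambda}.$$
If $|\theta|\le\theta_j$ and $y_{m+1}\le|\lambda|\le y_{m+2}$, then \eqref{eq.P} gives
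\begin{equation}\label{eq.I}
|I(\lambda)|\le K\exp\big(\ell-w_j(s_m)+2\tau-3\ga'm+x(s_m+K_0-\sigma)\big).
\end{equation}
For $x=1$ this is at most $K\exp(\ell-w_j(s_m)+\tau-2\ga'm)$. Since $w_j(s_m)$ is eventually finite and is nondecreasing in $m$, $g$ is holomorphic in $|\Im\zeta|<\pi\ga/2$.

\emph{Step 3: estimates.} Let $K_1=K_0+\ga'$ and $|\theta|<\theta_j$. Suppose first that $\tau\ge K_1$. Choose $n\ge1$ with $s_n\le\sigma-K_0<s_{n+1}$, and replace the part of the line inside $|\lambda|<y_{n+1}$ by the circular arc to its right. As $y_{n+1}>4p$, we cross the pole, which contributes $e^{-p(\zeta-s)}$. On the new path $|p+2-\lambda|\ge|\lambda|/4$. Its part in the $m$th annulus, $m\ge n$, has length $O(y_m)$, and there $x(s_m+K_0-\sigma)\le\ga'(m-n)$. We sum \eqref{eq.I} over $m\ge n$ and use $\ga'n\ge\tau-K_1$ and $s_n\ge\sigma-K_1$. This gives
$$|g(\zeta)-e^{-p(\zeta-s)}|\le Ke^{\ell-w_j(s_n)+2\tau-3\ga'n}\le Ke^{-\tau+\ell-w_j(\sigma-K_1)}.$$

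If $\tau<K_1$ we stay on the line, where $|p+2-\lambda|\ge\max\{p,|\lambda|\}$. The annuli contribute at most $Ke^{\tau+\ell-w_j(s)}$, and the segment $|\lambda|\le y_1$ at most $Ke^{\tau+e\ga p}$. By \eqref{eq.first},
$$|g(\zeta)|\le K^pe^{\tau+\ell-w_j(s)},\qquad\text{and here }w_j(s)\ge w_j(\sigma-K_1).$$
With $f(e^{-\zeta})=e^{-ps}g(\zeta)$ and $h=e^{K_1}$, these two estimates give \eqref{eq.cut} on the stated sets.

The remainder $R_qf=f-z^p\mathbf 1_{\{q>p\}}$ differs from $f-z^p\mathbf 1_{\{|z|\le t_0\}}$ only when $q\le p$ and $|z|\le t_0$, or $q>p$ and $|z|>t_0$. In both cases $|z|^p\le t_0^p(|z|/t_0)^q$, so \eqref{eq.t0} gives $\|f\|_h\le2X$.

To obtain $f^*$, replace $p+2-\lambda$ by $p+2+\lambda$. The estimates persist and there is no residue. The resulting function is not zero, by the injectivity of the Fourier transform.
\end{proof}

\begin{theo}\label{t.inj}
For every system $\fM$ the following are equivalent:
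\begin{enumerate}[(i)]
\item $\tB$ is not injective on $\tA_\fM(G)$.
\item There is a nondecreasing sequence $\sigma_n\to\infty$ with bounded increments such that, for all large $n$,
$$w_j(\sigma_n)\le e^n(\sigma_{n+1}-\sigma_n-\beta_j),\qquad j\in J.$$
\item $L_p>0$ for some $p\in\N$.
\item $L_p>0$ for all $p$, and $L_p^{1/p}\to\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (i). After a dilation and multiplication by a constant, we have a flat $f\not\equiv0$ on $\bigcup T_j$ with $\|f\|_1\le1$. Let $F(\zeta)=f(e^{-\zeta})$, and take any sufficiently large $s$ with $F(s+6\ga)\ne0$. For all large $v$, Proposition~\ref{p.nec} applies to $F/F(s+6\ga)$ with $\ell=0$ and $B=1$. By Lemma~\ref{l.orbit}(ii), the triples $(s-K,0,ve^k)$ and $(s-K,Kv,v)$ are tame, where $K$ and $k$ depend only on $\ga$.

Taking $v=e^n$ with $n$ large in the first triple gives (ii). Taking $v=pe^n$ and using Lemma~\ref{l.orbit}(i) gives $L_p>0$ for every $p$. Taking $v=p$ gives $\liminf L_p^{1/p}\ge e^{s-2K}$. As $s$ is arbitrarily large, (iv) follows.

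If (ii) holds, Lemma~\ref{l.orbit}, applied to $(\sigma_{n+n_0})_n$ with $\ell=0$, $v=e^{n_0}$ and $n_0$ large, gives $L_1>0$. So each of (ii) and (iv) implies (iii). Finally, (iii) implies (i) by means of the function $f^*$ of Proposition~\ref{p.suf}.
\end{proof}

For the classes of Example~\ref{e.CA} the recursion can be eliminated. Put
\begin{gather*}
\kappa_n=\inf_\delta\big(\delta+e^{-n}\log C(\delta)\big),\qquad\rho_n=\exp\sum_{i<n}(\ga-\kappa_i),\\
\eps_n(t)=\kappa_n+\sup_\delta\big(e^{-n}\omega_\M(t/A(\delta))-e^{-n}\log C(\delta)-\delta\big)\ge0.
\end{gather*}
The sequence $(\kappa_n)$ is nonincreasing, bounded by $\ga/2$, and tends to $0$. It can do so arbitrarily slowly: if $\eta_n\downarrow0$ and $\eta_0\le\ga/2$, then, with $\max\emptyset=0$,
\begin{equation}\label{eq.slow}
\log C(\delta)=\ga\max\{e^n:\eta_n>\delta\}\qquad\text{gives}\qquad\kappa_n\ge\eta_n.
\end{equation}

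\begin{theo}[Watson's Lemma with prescribed constants]\label{t.series}
The Borel map is injective on $\tA^{C,A}_{\M,\ga}$ if and only if $\sum_n\eps_n(c\rho_n)=\infty$ for every $c>0$.
\end{theo}

\begin{proof}
For $\ell=0$, $v=e^k$ and $e^{-\sigma}<r$ we have
\begin{equation}\label{eq.D}
D_n(\sigma)=\ga-\kappa_{n+k}+\eps_{n+k}(e^\sigma).
\end{equation}
If the series converges, then $\sigma_n=\log(c\rho_{n+k})$ satisfies \eqref{eq.approx} with $E$ independent of $k$. For large $k$, Lemma~\ref{l.orbit} gives $L_1>0$, and the map is not injective.

Conversely, suppose the map is not injective. As in the previous proof, Proposition~\ref{p.nec} applies with $\ell=0$ and some $v=e^k$, $k\in\N$. Choose $\delta_n$ with $\delta_n+c_n\le\kappa_n+e^{-n}/2$, where $c_n=e^{-n}\log C(\delta_n)$. Then
$$\kappa_{n+1}\le\delta_n+c_n/e\le\kappa_n+e^{-n}/2-c_n/2,$$
so $\sum c_n<\infty$. Since $A$ is nonincreasing, replacing a value $\delta<\delta_n$ by $\delta_n$ lowers the expression in the supremum defining $\eps_n$ by at most $e^{-n}/2$. Hence there is a chain with $\alpha_n\le\ga-\delta_{n+k}$. The numbers $e_n=(D_n(\sigma_n)-\alpha_n)^+$ are summable by Proposition~\ref{p.nec}. From \eqref{eq.D} and $\kappa_n\le\delta_n+c_n$ we get
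$$\eps_{n+k}(e^{\sigma_n})\le e_n+c_{n+k},\qquad\alpha_n\ge\ga-\kappa_{n+k}-e_n.$$
The second inequality gives $e^{\sigma_n}\ge c\rho_{n+k}$ for some $c>0$. The first then shows that $\sum\eps_n(c\rho_n)<\infty$.
\end{proof}

\begin{rema}
For $A=1$ we have $\eps_n=e^{-n}\omega_\M$, and $c$ is irrelevant because $\rho_{n+1}\ge e^{\ga/2}\rho_n$. So injectivity means $\sum e^{-n}\omega_\M(\rho_n)=\infty$. For $C=1$ this is Mandelbrojt's condition.

Recall that $\limsup_{t\to\infty}\log\omega_\M(t)/\log t=1/\omega(\M)$; see the proof of \cite[Thm.~3.15]{JSS}. If $\ga\le\omega(\M)$, there is therefore $\eta_n\downarrow0$ with $\omega_\M(e^{(\ga-\eta_n)n})\le e^n/n^2$ for large $n$, and \eqref{eq.slow} provides a $C$ for which the series converges. If $\ga>\omega(\M)$, then $\eps_n(c\rho_n)\ge e^{-n}\omega_\M(c\rho_n)-\ga/2$ is unbounded for all $C$ and $A$. This recovers the generalized Watson's Lemma of \cite{JSS}. It also shows that, at the opening $\pi\omega(\M)$, the flat function can be taken with the same $A_T$ on all subsectors.
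\end{rema}

\begin{exam}\label{e.gevrey}
Let $M_p=p!^\ga$, so that $\omega_\M(t)\le\ga t^{1/\ga}$ and $\omega_\M(t)\sim\ga t^{1/\ga}$ as $t\to\infty$.

(a) For $A=1$, the map is injective if and only if
$$\sum_n\exp\Big(-\frac1\ga\sum_{i<n}\kappa_i\Big)=\infty.$$
The condition $\int_0\log^+\log C(\delta)\,d\delta<\infty$ implies $\sum\kappa_n<\infty$, which is much stronger. If $C(\delta)=\exp\exp(b/\delta)$ for small $\delta$, then $b/n\le\kappa_n\le b/(n-2\log n)+n^{-2}$ for large $n$. So injectivity holds exactly when $b\le\ga$.

(b) Let $\sum\kappa_n<\infty$, so that $\rho_n\asymp e^{\ga n}$. If $\inf_\delta\delta^\ga A(\delta)>0$, then $\eps_n(c\rho_n)\le\kappa_n$ for small $c$. Otherwise $\liminf_n\eps_n(c\rho_n)>0$ for every $c$. So injectivity holds exactly when $\inf_\delta\delta^\ga A(\delta)=0$.
\end{exam}

\section{Surjectivity of the Borel map}\label{s.surj}

\subsection{Arbitrary systems}

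\begin{theo}\label{t.surj}
Let $\fM$ be a system and $\bN$ a positive sequence with $N_p^{1/p}\to\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\C[[z]]_\bN\subseteq\tB(\tA_\fM(G))$.
\item There is $K$ such that $N_p\le K^pL_p$ for all $p\in\N$.
\item There is $d\ge1$ such that, for every $H\ge1$, $\tB$ has a linear right inverse $\C[[z]]_{\bN,H}\to\tA_\fM(S_\ga)$ which is continuous for the norm $\|\cdot\|_{dH}$.
\end{enumerate}
\end{theo}

\begin{proof}
(ii)$\Rightarrow$(iii). For $p\in\N$ choose a tame triple $(s^{(p)},\ell_p,p)$ with $\exp(ps^{(p)}-\ell_p)\ge L_p/2$. Proposition~\ref{p.suf} gives $f_p$ with $\tB f_p=z^p$ and $\|f_p\|_h\le2X_p\le K^p/N_p$, for some $K\ge1$. Put $f_0=1$ and $c=2KH$. To $\sum a_pz^p\in\C[[z]]_{\bN,H}$ we assign
$$\sum_{p\ge0}a_pc^{-p}f_p(cz).$$
Since $\|f_p(c\,\cdot)\|_{ch}=\|f_p\|_h$, this series converges geometrically in $\|\cdot\|_{ch}$, with the required bound and expansion.

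It also converges locally uniformly in $S_\ga$. Indeed, \eqref{eq.first} gives $-\ell_p\le(\ga+1)p+\log M^0_0$, so $s^{(p)}\to\infty$. For fixed $j$ and large $p$, \eqref{eq.t0} and \eqref{eq.cut} with $q=0$ then give $|f_p|\le2X_pM^j_0$ in all of $S_{\beta_j}$.

(iii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). Let $Z_n$ be the set of $\widehat f\in\C[[z]]_{\bN,1}$ for which some $f$, holomorphic in $\bigcup T_j$, has $\|f\|_1\le n$ and $\tB f=\widehat f(z/n)$. These sets are absolutely convex and cover the space. They are closed by Montel's theorem. By Baire's theorem, one of them contains a ball about $0$. So there are $c>0$ and $n\in\N$ such that, for every $p$, some $f_p$ satisfies
$$\|f_p\|_1\le1,\qquad\tB f_p=Q_pz^p,\qquad Q_p=cn^{-p}N_p.$$

Fix a large $p$, and put $\chi(\zeta)=e^{p\zeta}f_p(e^{-\zeta})/Q_p$ and $U=\chi(1-\chi)$. Let $\zeta\in\Sigma_j$ and $\sigma=\Re\zeta$. The number $M^j_qe^{(p-q)\sigma}/Q_p$ bounds $|\chi(\zeta)|$ if $q\le p$, and bounds $|1-\chi(\zeta)|$ if $q>p$. Thus $\min\{|\chi|,|1-\chi|\}\le e^{-u}$ with $u=w_j(\sigma)-p\sigma+\log Q_p$, and
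\begin{equation}\label{eq.U}
|U(\zeta)|\le e^{-u}(1+e^{-u})\le2e^{\Lambda(u)}.
\end{equation}

On the real interval $(-\log r_0,\infty)$ we have $\chi\to1$ at $+\infty$. We also have $|\chi|\le1/8$, and hence $|U|<1/4$, to the left of $x_p=p^{-1}\log(Q_p/(8M^0_0))$. Note that $x_p\to\infty$. At a point where $|\chi|=1/2$ we have $|U|\ge1/4$. So the maximum of $|U|$ on this interval is at least $1/4$, and it is attained at a point $s+6\ga\ge x_p$. Set
$$F(\zeta)=e^{-2p(\zeta-s-6\ga)}\frac{U(\zeta)}{U(s+6\ga)},\qquad\ell=ps-\log Q_p.$$
For $\sigma\ge s$ we have $\Lambda(u)\le\Lambda(w_j(\sigma)-\ell)+2p(\sigma-s)$. By \eqref{eq.U} and the choice of $s$, Proposition~\ref{p.nec} applies with $v=p$ and $B=12\ga+3$. By Lemma~\ref{l.orbit}, $(s-K,\ell+Kp,p)$ is tame for large $p$, with $K$ depending only on $\ga$. Hence $L_p\ge e^{-2Kp}Q_p$ for large $p$. The remaining $L_p$ are positive by Theorem~\ref{t.inj}, and (ii) follows.
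\end{proof}

Theorems~\ref{t.inj} and~\ref{t.surj} yield the following dichotomy. For the classes $\tA_\fM$ it strengthens the fact that the Borel map is never bijective \cite[Thm.~3.17]{JSS}.

\begin{coro}
If $\tB$ is injective on $\tA_\fM(G)$, its range contains no class $\C[[z]]_\bN$ with $N_p^{1/p}\to\infty$. Otherwise the range contains a largest such class, the one defined by $(L_p)$.
\end{coro}

\subsection{Prescribed bounds for the derivatives}

Suppose that $r_j=\infty$ for all $j$. Let $\mathcal A_\fM(S_\ga)$ consist of the holomorphic functions $f$ in $S_\ga$ for which there are $c,h>0$ with
$$|f^{(q)}(z)|\le ch^qq!M^j_q,\qquad z\in S_{\beta_j},\ j\in J,\ q\in\N_0.$$
Let $(\widehat L_p)$ be the sequence associated with the system $\widehat\fM=(S_{\beta_j+1},(q!M^j_q)_q)_{j\in J}$.

\begin{theo}\label{t.der}
The Borel map is injective on $\mathcal A_\fM(S_\ga)$ if and only if $\widehat L_p=0$ for all $p\in\N$. If $(p!N_p)^{1/p}\to\infty$, its range contains $\C[[z]]_\bN$ if and only if $p!N_p\le K^p\widehat L_p$ for some $K$ and all $p\in\N$.
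\end{theo}

\begin{proof}
For $f\in\mathcal A_\fM(S_\ga)$, the Laplace integrals $g(w)=w^{-1}\int_0^{\infty e^{i\phi}}f(z)e^{-z/w}dz$ define a holomorphic function in $S_{\ga+1}$, which vanishes identically only if $f$ does. Integration by parts gives
$$g(w)-\sum_{k<q}f^{(k)}(0)w^k=w^{q-1}\int_0^{\infty e^{i\phi}}f^{(q)}(z)e^{-z/w}dz.$$
If $0<\eta\le1$ and $w\in S_{\beta_j+1-\eta}$, we may choose $|\phi|<\pi\beta_j/2$ with $\cos(\arg w-\phi)\ge\eta$. So $g$ belongs to the class of the system
$$\fM'=\big(S_{\beta_j+1-\eta},(q!M^j_q/\eta)_q\big)_{(j,\eta)},$$
whose distinguished index is $(0,1)$. Let $(s_n)$ be the orbit of a triple $(s,\ell,p)$ which is tame for $\fM'$. The choice $\eta=1/v_n$ shows that the functions $\widehat D_n$ of $\widehat\fM$ satisfy
$$\widehat D_n(s_n)\le s_{n+1}-s_n+(1+\log v_n)/v_n.$$
The last terms sum to at most $3$, so Lemma~\ref{l.orbit} gives $L'_p\le K^p\widehat L_p$. Now apply Theorems~\ref{t.inj} and~\ref{t.surj} to $\fM'$. They show that noninjectivity implies $\widehat L_p>0$, and that the stated bound on $N_p$ is necessary.

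Conversely, let $g$, $X$, $h$ and $t_0$ be given by Proposition~\ref{p.suf} for $\widehat\fM$ and a tame triple $(s,\ell,p)$. As $g$ is bounded in each $S_{\beta_j+1}$, its Borel transform
$$f(z)=\frac1{2\pi i}\int e^\xi g(z/\xi)\frac{d\xi}\xi$$
is holomorphic in $S_\ga$. Here the path is a Hankel contour with directions slightly beyond $\pm\pi/2$. Put $g_q(w)=w^{-q}R_qg(w)$, which is also bounded in each $S_{\beta_j+1}$. Differentiate after substituting $\xi=zu$, discard an entire integrand, and move the path by Jordan's lemma. This gives
$$f^{(q)}(z)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^\xi g_q(z/\xi)\frac{d\xi}\xi,$$
as an improper integral. By \eqref{eq.t0} and \eqref{eq.cut}, in $S_{\beta_j+1}$,
$$\big|g_q(w)-\mathbf 1_{\{q=p,\ |w|\le t_0\}}\big|\le2Xh^qq!M^j_q\min\{|w|/t_0,t_0/|w|\}.$$
Let $a=|z|/t_0$. On the line $\Re\xi=1$ we have
$$\int\min\{a/|\xi|,|\xi|/a\}\,|d\xi|/|\xi|\le4\min\{1,a\}.$$
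The integral of $e^\xi/(2\pi i\xi)$ over the part $|\xi|\ge a$ of this line is bounded uniformly in $a$, by an integration by parts, and it equals $1$ for $a\le1$. Also $1\le Xh^pp!M^j_p$, by \eqref{eq.t0}. Consequently $|f^{(q)}|\le KXh^qq!M^j_q$ in $S_{\beta_j}$, and $\tB f=z^p/p!$. Summing these functions as in Theorem~\ref{t.surj} shows that the bound on $N_p$ is sufficient.

The same computation turns the flat function $g^*$ of Proposition~\ref{p.suf} into a flat element of $\mathcal A_\fM(S_\ga)$. This element is not zero, since its Laplace transform is $g^*$.
\end{proof}

\subsection{Weight sequences and the critical opening}

We return to the classes of Example~\ref{e.CA}, and consider the condition
\begin{equation}\label{eq.star}
\inf_{k\in\N}\ \liminf_{p\to\infty}\frac{m_{kp}}{k^\ga m_p}>0.
\end{equation}

\begin{theo}\label{t.crit}
Let $\M$ be a weight sequence, and consider $\tB:\tA^{C,A}_{\M,\ga}\to\C[[z]]_\M$.
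\begin{enumerate}[(i)]
\item For all $C$ and $A$, the map is surjective if $\ga<\ga(\M)$, and it is not if $\ga>\ga(\M)$.
\item If $\ga=\ga(\M)$ and the map is surjective, then $\inf_\delta\delta^\ga A(\delta)>0$.
\item Let $\inf_\delta\delta^\ga A(\delta)>0$. If $(m_p/(p+1)^\ga)$ is almost increasing, the map is surjective for every $C$. If \eqref{eq.star} holds, it is surjective for some $C$.
\item If $\M$ has moderate growth and the map is surjective, then \eqref{eq.star} holds.
\end{enumerate}
\end{theo}

\begin{proof}
Put
$$\mu_i=\log m_i,\qquad W(\sigma)=\sum_{i\ge0}(\sigma-\mu_i)^+,\qquad\nu_n=\mu_{\lceil e^n\rceil},\qquad\phi_n=\nu_n-\ga n.$$
Since $(m_p)$ is nondecreasing, $(m_p/(p+1)^\beta)$ is almost increasing exactly when $\nu_{k+n}-\nu_k-\beta n$ is bounded below. Likewise, \eqref{eq.star} means that $\inf_n\liminf_k(\phi_{k+n}-\phi_k)>-\infty$. The constants $K$ below do not depend on $p$, $k$, $n$, $N$ or $\delta$.

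\emph{Step 1: sufficiency.} Suppose that numbers $\alpha_i\in[0,\beta]$ satisfy $\nu_{k+n}-\nu_k\ge\sum_{k\le i<k+n}\alpha_i-K_0$ for all $n$ and all large $k$. For large $p$ take $v=p$, $k=\lceil\log p\rceil$ and
$$\ell=W(\mu_p)=p\mu_p-\log M_p,\qquad\sigma_n=\mu_p-K_0+\sum_{k\le i<k+n}\alpha_i\le\nu_{k+n}.$$
The slope of $W$ to the left of $\sigma_n$ is at most $\lceil e^{k+n}\rceil$, so $W(\sigma_n)-\ell\le Kpe^n$. Since $\sigma_n-\beta x\le\sigma_{(n-\lfloor x\rfloor)^+}$ and $W(\sigma_0)\le\ell$, it follows that
\begin{equation}\label{eq.W}
W(\sigma_n-\beta x)-\ell\le K_1pe^{n-x},\qquad x\ge0.
\end{equation}
It suffices to find $x_0\ge0$, independent of $p$, with $D_n(\sigma_n-\beta x_0)\le\alpha_{k+n}$ for all $n$. Indeed, Lemma~\ref{l.orbit} then gives $L_p\ge K^{-p}M_p$ for large $p$, and Theorems~\ref{t.inj} and~\ref{t.surj} give surjectivity.

If $\ga<\ga(\M)$, take $\alpha_i=\beta\in(\ga,\ga(\M))$ and $x_0$ with $K_1e^{-x_0}\le\beta-\ga$.

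For (iii), take $\beta=\ga$ and $\alpha_i=\ga-\eta_i$, with $\eta_i$ to be specified. Choose $x_0$ with $K_1e^{-x_0}A(\delta)^{-1/\ga}\le\delta/2$ for all $\delta$. By \eqref{eq.W},
$$D_n(\sigma_n-\ga x_0)\le\sup_\delta\big(\ga-\delta/2-e^{-k-n}\log C(\delta)\big)^+\le\ga-\kappa_{k+n}/2.$$
So we need $\kappa_i\ge2\eta_i$ for large $i$. In the almost increasing case, take $\eta_i=0$.

Under \eqref{eq.star}, for a suitable $K_2>0$, cut a tail of $\N$ into consecutive blocks $[k_l,k_{l+1})$ as follows. Their lengths are at least $4K_2/\ga$, are nondecreasing, and tend to infinity so slowly that $\phi_{i'}\ge\phi_i-K_2$ whenever $k_l\le i\le i'\le k_{l+1}$. Put $\eta_i=K_2/(k_{l+1}-k_l)$ on the $l$th block. An interval meets at most two blocks without containing them, so the assumption on $(\alpha_i)$ holds with $K_0=2K_2$. Now \eqref{eq.slow} provides $C$.

\emph{Step 2: consequences of surjectivity.} Suppose the map is surjective. Let $p=2\lceil e^k\rceil\le4e^k$. By Theorem~\ref{t.surj} and monotonicity, there is a tame triple $(s,\ell,p)$ with $\ell=\sum_{i<p}(s-\mu_i)+Kp$. Its orbit satisfies $W(s_n)-\ell\le(\ga+1)pe^n$. Hence
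$$\sum_{i<p}(\mu_i-s)^+\le Kp,\qquad\sum_{i\ge p}(s_n-\mu_i)^+\le Kpe^n.$$
Keeping the indices $p/2\le i<p$ and $p\le i\le e^{k+n+2}$, respectively, we get
\begin{equation}\label{eq.up}
s\ge\nu_k-K,\qquad s_n\le\nu_{k+n+2}+K.
\end{equation}
Fix $\delta$, let $a=\log A(\delta)$, and let $k$ be so large that $p\ge\log C(\delta)$. Since $\ell-W(s-a)\le Kp+\sum_{i<p}\min\{s-\mu_i,a\}$, the definition of $d_n$ gives
\begin{equation}\label{eq.low}
d_n\ge\ga-\delta+\frac{W(s_n-a)-W(s-a)}{pe^n}-e^{-n}\big(K+V(a)\big),\qquad V(a):=\frac1p\sum_{i<p}\min\{s-\mu_i,a\}.
\end{equation}
The fraction involving $W$ is nonnegative. Summing and using \eqref{eq.up}, we find
$$\nu_{k+n+2}-\nu_k\ge(\ga-\delta)n-K-2V(a)^+.$$
As $V(a)\le a$, this gives $\ga(\M)\ge\ga-\delta$ for every $\delta$, which completes (i). Under moderate growth, $V(a)\le\nu_{k+2}+K-p^{-1}\log M_p\le K$. Letting $k\to\infty$ and then $\delta\to0$ proves (iv).

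\emph{Step 3: long stretches of Gevrey growth.} Assume in addition that $\ga=\ga(\M)$. We claim that, for every large $N$, there are arbitrarily large $k$ for which the orbit of Step~2 satisfies
\begin{equation}\label{eq.stretch}
|\nu_{k+n}-\nu_k-\ga n|\le K_3,\qquad|s_n-\nu_k-\ga n|\le K_3,\qquad0\le n\le N/2,
\end{equation}
with $K_3$ independent of $N$ and $k$.

Let $a'=\log A(1/N)$, and choose $I\in\N$ with $e^I\ge a'$. For every $N'\in\N$ there are arbitrarily large $k_0$ with $\phi_{k_0+N'}\le\phi_{k_0}+1$, since otherwise $\ga(\M)\ge\ga+1/N'$. Define
$$\psi_{k_0}=\phi_{k_0},\qquad\psi_{i+1}=\min\{\psi_i+1,\phi_{i+1}\}.$$
Then $\psi\le\phi$, and the increments of $\psi$ lie in $[-\ga,1]$.

If $N'$ is large in terms of $N$ and $I$, there is $k>k_0+I$ with $\psi_i<\psi_{k-1}+1$ for $k\le i\le k+N$. Otherwise, from $k_0+I$ on, $\psi$ would repeatedly gain $1$ within $N+1$ steps, contradicting $\psi_{k_0+N'}\le\psi_{k_0}+1$. For this $k$ we have $\psi_k=\phi_k$, and therefore
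\begin{equation}\label{eq.good}
\psi_{k+n}\le\phi_k+\ga+1\quad(0\le n\le N),\qquad\nu_k-\nu_{k-l}\le(\ga+1)l\quad(0\le l\le I).
\end{equation}

Split the sum defining $V(a')$ at the indices $\lceil e^{k-l}\rceil$, $0\le l\le I$. By \eqref{eq.good},
$$V(a')\le(s-\nu_k)^++K\sum_{l\le I}le^{-l}+Ke^{-I}a'\le(s-\nu_k)^++K.$$
Now use $d_0\ge0$, and use \eqref{eq.low} with $\delta=1/N$ for the later steps. Since $\sum_{n\ge1}e^{-n}<1$, we obtain
$$s_n\ge s-(s-\nu_k)^++\ga n-K\ge\nu_k+\ga n-K,\qquad n\le N.$$
By \eqref{eq.up}, $\phi\ge\phi_k-K$ on $[k,k+N]$. By induction the same holds for $\psi$. With \eqref{eq.good}, the oscillation of $\psi$ on this interval is at most $K$.

Now $\psi_i=\psi_{i-1}+1$ whenever $\psi_i\ne\phi_i$. So each index of the interval, apart from the last $K$, is followed within $K$ steps by one where $\psi=\phi$. As the increments of $\phi$ are at least $-\ga$, we get $\phi_{k+n}\le\phi_k+K$ for $n\le N-K$. Together with \eqref{eq.up}, these bounds prove \eqref{eq.stretch}.

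\emph{Step 4: proof of (ii).} Fix $\delta$, and put $a=\log A(\delta)$ and $l=\lceil(a+2K_3+1)/\ga\rceil$. Take $N$ large and even, and $k$ large as in Step~3. For $l\le n\le N/2$, \eqref{eq.stretch} gives $s_n\ge s+1$ and $s_n-a-1\ge\nu_{k+n-l}$. Hence
$$W(s_n-a)-W(s-a)\ge W(s_n-a)-W(s_n-a-1)\ge e^{k+n-l}\ge\tfrac14e^{-l}pe^n.$$
Summing \eqref{eq.low} over $n<N/2$, with $V(a)\le a$, we get
$$\ga N/2+2K_3\ge s_{N/2}-s\ge(\ga-\delta)N/2+\tfrac14e^{-l}(N/2-l)-2(K+a).$$
Letting $N\to\infty$ yields $\delta\ge e^{-l}/4\ge K^{-1}A(\delta)^{-1/\ga}$, as required.
\end{proof}

\begin{coro}
Let $\M$ be strongly regular, let $\ga=\ga(\M)$, and let $A$ be given. There is $C$ for which $\tB:\tA^{C,A}_{\M,\ga}\to\C[[z]]_\M$ is surjective if and only if \eqref{eq.star} holds and $A(\delta)\ge c\,\delta^{-\ga}$ for some $c>0$.
\end{coro}

\begin{rema}
Since $\ga((p!M_p)_p)=\ga(\M)+1$, Theorem~\ref{t.der} carries Theorem~\ref{t.crit} over to bounds for the derivatives. The critical rate is then $\delta^{-\ga-1}$.

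In the special case $C=A=1$, both uniform classes have a surjective Borel map exactly when $\ga<\ga(\M)$. Restriction to bounded subsectors then excludes surjectivity on $\tA_\M(S_\ga)$ for $\ga>\ga(\M)$. This contains \cite[Cor.~4.19]{JSS} and \cite[Thm.~3.7]{JSS2}.
\end{rema}

Table~\ref{tab} combines Example~\ref{e.gevrey} and Theorem~\ref{t.crit}. For a fixed Gevrey sequence and a fixed sector, the constants alone can make the Borel map injective, surjective or neither.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Constants & Injective & Surjective\\ \hline
$\inf\delta^\ga A(\delta)=0$ and $\sum\kappa_n<\infty$ & yes & no\\ \hline
$A=1$, $C(\delta)=\exp\exp(b/\delta)$ near $0$, $0<b\le\ga$ & yes & no\\ \hline
$A=1$, $C(\delta)=\exp\exp(b/\delta)$ near $0$, $b>\ga$ & no & no\\ \hline
$\inf\delta^\ga A(\delta)>0$, any $C$ & no & yes\\ \hline
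\end{tabular}
\caption{The Borel map on $\tA^{C,A}_{\M,\ga}$ for $M_p=p!^\ga$.}
\label{tab}
\end{table}

\end{document}
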